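\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cvl}{\xrightarrow[n\to\infty]{\mathcal L}}
\newcommand{\cvp}{\xrightarrow[n\to\infty]{\PP}}

\title[Autoregression with measurement error]{A martingale proof of asymptotic normality in the autoregressive model with measurement error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A stationary chain $X_i=f_{\theta^0}(X_{i-1})+\xi_i$ is observed through $Z_i=X_i+\varepsilon_i$, where the law of the errors is known and that of the innovations is not. Dedecker, Samson and Taupin proved that a deconvolved least squares estimator of $\theta^0$ is asymptotically normal, under a summability condition on either the $\alpha$-mixing or the $\tau$-dependence coefficients of the chain. We give one short proof for both cases. After one of its terms is shifted by one time step, the score is a martingale. No covariance inequality, coupling or truncation is needed. The proof covers every ergodic chain with finite variance, and the series defining the limiting covariance reduces to lags zero and one.
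\end{abstract}

\maketitle

\noindent{\small {\bf AMS MSC}: Primary 62F12, 62J02, Secondary 62M10, 60G42.}

\section{Introduction}

Let $Z_0,\dots,Z_n$ be observations from the model
\begin{equation}\label{model}
Z_i=X_i+\varepsilon_i,\qquad X_i=f_{\theta^0}(X_{i-1})+\xi_i .
\end{equation}
Each of the sequences $(\xi_i)_{i\ge1}$ and $(\varepsilon_i)_{i\ge0}$ is i.i.d., centered and square integrable. These two sequences and $X_0$ are mutually independent, and the hidden chain $(X_i)_{i\geq 0}$ is strictly stationary. The statistician knows the density $f_\varepsilon$ of $\varepsilon_0$, but not the laws of $\xi_1$ and $X_0$, which may be singular. The quantity to be estimated is $\theta^0$, a point of the interior $\Theta^\circ$ of a compact set $\Theta\subset\R^d$.

\subsection*{Previously known results}

Without measurement error, the least squares score is a martingale, and asymptotic normality for ergodic chains is classical; see Klimko and Nelson \cite{KN}. With measurement error, linear autoregressions were treated by Chanda \cite{Chanda}, among others, and nonlinear $\beta$-mixing ones by Comte and Taupin \cite{CT}. For regression with independent observations, Butucea and Taupin \cite{BT} estimated a weighted least squares contrast by Fourier deconvolution. When the deconvolution is exact, this yields a corrected score in the sense of Stefanski \cite{Stef} and Nakamura \cite{Nak}.

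Dedecker, Samson and Taupin \cite{DST} adapted that construction to Model \eqref{model}. Their main result is the asymptotic normality of the estimator, in two versions: Theorem 3.2 of \cite{DST} for $\alpha$-mixing chains, and Theorem 3.3 of \cite{DST} for $\tau$-dependent chains. They cut the score into two pieces and check the projective criterion of Dedecker and Rio \cite{DR} by bounding four series. In the first version the bounds come from Rio's covariance inequality \cite{Rio}. In the second they come from the coupling of Dedecker and Prieur \cite{DP}, combined with an optimized truncation. We know of no other proof. Later central limit theorems for related deconvolution contrasts, by El Kolei \cite{EK} and by El Kolei and Pelgrin \cite{EKP}, also go through mixing.

\subsection*{Our results}

We prove both versions at once, without estimating any series. Up to a constant factor, the $k$-th term of the score is $Y_k=Z_kA(Z_{k-1})-B(Z_{k-1})$, where $A$ and $B$ are bounded functions such that
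\[
\E B(x+\varepsilon_0)=f_{\theta^0}(x)\,\E A(x+\varepsilon_0)\quad\text{for every }x.
\]
Substituting $Z_k=f_{\theta^0}(X_{k-1})+\xi_k+\varepsilon_k$ gives
\[
Y_k=\underbrace{(\xi_k+\varepsilon_k)A(Z_{k-1})}_{U_k}
+\underbrace{f_{\theta^0}(X_{k-1})A(Z_{k-1})-B(Z_{k-1})}_{V_{k-1}} .
\]
Both $(U_k)$ and $(V_k)$ are martingale differences for the same filtration, so the martingale central limit theorem applies to $U_k+V_k$. The two pieces bounded separately in \cite{DST} are the centered versions of $Z_kA(Z_{k-1})$ and $B(Z_{k-1})$. Each of them carries the memory of the chain, but this memory cancels in their difference.

Writing a stationary sum as a martingale plus a telescoping term is Gordin's method \cite{Gordin}, and its use for estimating equations is standard; see Hansen \cite{Hansen}. The passage from the score to the estimator is the usual linearization, as in \cite{DST}. Our contribution is the observation that the decomposition is explicit in Model \eqref{model} and requires no decay of dependence. As a result, ergodicity and a finite variance are enough, and two of the five Fourier conditions of \cite{DST} can be removed. The kernel estimator of \cite[Section 5]{DST} is not considered here.

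Section \ref{estim} recalls the estimator and the hypotheses, and Section \ref{prop} states the theorems. Appendix \ref{erg} deals with ergodicity, and Appendix \ref{proofs} proves the theorems. No result of \cite{DST} is used.

\section{Estimation procedure}\label{estim}

\subsection{Notations}

We write $\varphi^*(t)=\int e^{itx}\varphi(x)\,dx$, coordinatewise for vectors and matrices, and $|\cdot|$ for the Euclidean norm. Given a family $\varphi_\theta=\varphi_\theta^{(0)}$, its gradient and Hessian in $\theta$ are $\varphi^{(1)}_\theta$ and $\varphi^{(2)}_\theta$. We fix a weight function $w$ and set
\[
p_\theta=wf_\theta,\qquad q_\theta=wf_\theta^2,\qquad
\F_k=\sigma(X_i,\varepsilon_i:\ 0\le i\le k).
\]

\subsection{Assumptions}

The following hypotheses are in force throughout. Each is implied by the hypothesis with the same label in \cite{DST}.

\begin{itemize}
\item[$(\mathbf{A_1})$] \textbf{Smoothness.} For every $x$, the map $\theta\mapsto f_\theta(x)$ is of class $C^2$ on $\Theta^\circ$.
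\item[$(\mathbf{I1_1})$] \textbf{Identifiability.} The only minimizer on $\Theta$ of
\[
S(\theta)=\E\big[w(X_0)(f_\theta(X_0)-f_{\theta^0}(X_0))^2\big]
\]
is $\theta^0$.
\item[$(\mathbf{I1_2})$] \textbf{Nondegeneracy.} The matrix $J=\E\big[w(X_0)f^{(1)}_{\theta^0}(X_0)f^{(1)}_{\theta^0}(X_0)^\top\big]$ is positive definite.
\item[$(\mathbf{N_1})$] \textbf{Errors.} The function $f_\varepsilon^*$ has no real zero.
\end{itemize}

The conditions on the weight are those of \cite{DST}.

\begin{itemize}
\item[$(\mathbf{C_1})$] For each $\theta\in\Theta$, $(|w^*|+|p_\theta^*|+|q_\theta^*|)/|f_\varepsilon^*|$ is integrable.
\item[$(\mathbf{C_2})$] $\sup_{\theta\in\Theta^\circ}\big(|(p^{(1)}_\theta)^*|+|(q^{(1)}_\theta)^*|\big)/|f_\varepsilon^*|$ is integrable.
\item[$(\mathbf{C_3})$] $\sup_{\theta\in\Theta^\circ}\big(|(p^{(2)}_\theta)^*|+|(q^{(2)}_\theta)^*|\big)/|f_\varepsilon^*|$ is integrable.
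\end{itemize}

We also spell out two standing conventions, for steps that \cite{DST} takes without comment.

\begin{itemize}
\item[(a)] The functions whose Fourier transforms appear in these conditions are integrable and continuous in $x$. This is what allows the inversion formula to be evaluated at $X_0$, whose law may be singular, as in \cite[Section 2.3]{DST}.
\item[(b)] The map $\theta\mapsto f_\theta(x)$ is continuous on all of $\Theta$. Moreover, either $\Theta$ is convex, or $(\mathbf{C_1})$ holds with a supremum over $\theta\in\Theta$. The first case is the setting of the consistency proof of \cite{DST}, which applies the mean value inequality between arbitrary points of $\Theta$. The second allows any compact set, and is how the condition is stated in \cite{BT}.
\end{itemize}

Remark \ref{needb} shows that a convention such as (b) cannot be avoided.

\subsection{Definition of the estimator}

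Let $\varphi$ be real, continuous and integrable, with $\varphi^*/f_\varepsilon^*$ integrable. Its deconvolution is
\[
D\varphi(z)=\frac1{2\pi}\operatorname{Re}\int\frac{\varphi^*(t)\,e^{-itz}}{f_\varepsilon^*(-t)}\,dt .
\]
Since $\E e^{-it\varepsilon_0}=f_\varepsilon^*(-t)$, Fubini's theorem and Fourier inversion give
\begin{equation}\label{unbiased}
\E\,D\varphi(x+\varepsilon_0)=\varphi(x)\quad\text{for every }x\in\R .
\end{equation}
In particular,
\begin{equation}\label{bounded}
\|\varphi\|_\infty\le\|D\varphi\|_\infty\le\frac1{2\pi}\|\varphi^*/f_\varepsilon^*\|_1 .
\end{equation}
In this notation the criterion of \cite{DST} is
\[
S_n(\theta)=\frac1n\sum_{k=1}^n\Big[Z_k^2\,Dw(Z_{k-1})-2Z_k\,Dp_\theta(Z_{k-1})+Dq_\theta(Z_{k-1})\Big],
\]
and $\widehat\theta$ denotes any measurable minimizer of $S_n$ over $\Theta$.

\section{Asymptotic properties}\label{prop}

\subsection{Consistency of the estimator}

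\begin{theo}\label{consist}
Suppose that $(\mathbf{C_1})$ and $(\mathbf{C_2})$ hold, that $(X_i)$ is ergodic, and that $\E|X_0|<\infty$. Then $\widehat\theta\to\theta^0$ in probability.
\end{theo}

This corresponds to Theorem 3.1 of \cite{DST}. Ergodicity and the first moment are not listed in that statement, but both are used in its proof.

\subsection{$\sqrt n$-consistency and asymptotic normality}

Define the bounded $\R^d$-valued functions
\[
A=D\big(wf^{(1)}_{\theta^0}\big),\qquad B=D\big(wf_{\theta^0}f^{(1)}_{\theta^0}\big),
\]
and put
\[
Y_k=Z_kA(Z_{k-1})-B(Z_{k-1}),\qquad
\Gamma=\E\big[Y_1Y_1^\top+Y_1Y_2^\top+Y_2Y_1^\top\big].
\]

\begin{theo}\label{NA}
Suppose that $(\mathbf{C_1})$--$(\mathbf{C_3})$ hold, that $(X_i)$ is ergodic, and that $\E X_0^2<\infty$. Then
\[
\sqrt n\,(\widehat\theta-\theta^0)\cvl\mathcal N\big(0,J^{-1}\Gamma J^{-1}\big).
\]
\end{theo}

To recover the statements of \cite{DST}, we recall the quantities in which they are expressed.

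\begin{defi}
For $k\geq1$, let
\[
\alpha(k)=\sup_{E,F}\big|\PP(X_0\in E,X_k\in F)-\PP(X_0\in E)\PP(X_k\in F)\big|,
\]
where $E$ and $F$ are Borel sets. When $\E|X_0|<\infty$, let
\[
\tau(k)=\sup_{k\le i\le j}\E\sup_\psi\big|\E[\psi(X_i,X_j)\mid X_0]-\E\psi(X_i,X_j)\big|,
\]
where $\psi$ ranges over the $1$-Lipschitz functions for the norm $(|x|+|y|)/2$. Finally, set $G(t)=t^{-1}\E[X_1^2\mathbf 1_{X_1^2>t}]$ and
\[
Q(u)=\inf\{t\ge0:\PP(|X_1|>t)\le u\},\qquad G^{-1}(u)=\inf\{t>0:G(t)\le u\}.
\]
\end{defi}

The limiting covariance in \cite{DST} is built from the variables $T_k=-4\pi(Y_k-\E Y_k)$:
\begin{equation}\label{Sigma}
\begin{gathered}
\Sigma_1=\frac1{4\pi^2}(2J)^{-1}\Sigma\,(2J)^{-1},\\
\Sigma=\E[T_1T_1^\top]+\sum_{k\ge2}\E[T_1T_k^\top+T_kT_1^\top].
\end{gathered}
\end{equation}
The summand is written there as $2\operatorname{Cov}(T_1,T_k)$, which has the same quadratic form.

\begin{theo}[Theorems 3.2 and 3.3 of \cite{DST}]\label{DSTtheo}
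Suppose that $(\mathbf{C_1})$--$(\mathbf{C_3})$ hold, and that
\begin{equation}\label{mix}
\sum_{k\ge1}\int_0^{\alpha(k)}Q^2(u)\,du<\infty
\qquad\text{or}\qquad
\sum_{k\ge1}\tau(k)\,G^{-1}(\tau(k))<\infty .
\end{equation}
Then $\sqrt n\,(\widehat\theta-\theta^0)$ converges in law to $\mathcal N(0,\Sigma_1)$, and $\Sigma_1=J^{-1}\Gamma J^{-1}$.
\end{theo}

The other hypotheses of \cite{DST} are not needed. These are the moment assumption $(\mathbf{A_2})$, the condition $(\mathbf{C_4})$ on third derivatives, and the condition $(\mathbf{C_5})$ used for coupling. The next two remarks play no part in the proofs.

\begin{remark}
Theorem \ref{NA} is strictly more general than Theorem \ref{DSTtheo}. Take Laplace errors, $w(x)=e^{-x^2}$, $f_\theta=-\theta\tanh$, $\Theta=[2,4]$, $\theta^0=3$, and $\xi_1$ uniform on $[-1,1]$. Started in $[1,4]$ or $[-4,-1]$, the chain alternates between these intervals. It is Feller on their compact union, so it has an ergodic invariant law there, to which Theorem \ref{NA} applies. However, $\alpha(k)\ge1/4$ and $\tau(k)\ge1$ for all $k$, so \eqref{mix} fails.
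\end{remark}

\begin{remark}\label{needb}
If both alternatives in (b) are dropped, $\widehat\theta$ may not exist. Keep the same errors and weight, so that $D\varphi=\varphi-\sigma^2\varphi''/2$ with $\sigma^2=\E\varepsilon_0^2$. Take Gaussian innovations, $\theta^0=0$ and $\Theta=[-1,1]\cup\{1+1/m:m\ge1\}$. Let $f_\theta\equiv\theta$ for $|\theta|\le 1$, and $f_{1+1/m}(x)=1+m^{-1}\sin(mx)$. All the other hypotheses hold, and the $X_i$ are i.i.d. For fixed $n$, as $m\to\infty$,
\[
S_n(1+1/m)=\frac{\sigma^2m}{n}\sum_{k=1}^n(1-Z_k)\,w(Z_{k-1})\sin(mZ_{k-1})+O(1).
\]
Almost surely $2\pi,Z_0,\dots,Z_{n-1}$ are rationally independent, and Kronecker's theorem gives $\inf_\Theta S_n=-\infty$.
\end{remark}

\appendix

\section{Ergodicity and the dependence coefficients}\label{erg}

\subsection{Classical limit theorems}

We use three textbook results.

\begin{itemize}
\item \emph{The ergodic theorem.} The averages of a stationary, ergodic, integrable sequence converge in $\mathbb L^1$ to its mean.
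\item \emph{L\'evy's zero-one law.} If $I\in\sigma(\bigcup_k\F_k)$, then $\PP(I\mid\F_k)\to\mathbf 1_I$ in $\mathbb L^1$.
\item \emph{The martingale central limit theorem} of Billingsley \cite{Bill} and Ibragimov \cite{Ibr}. Let $(M_k)_{k\geq1}$ be stationary, ergodic and square integrable, with $\E[M_k\mid M_1,\dots,M_{k-1}]=0$. Then $n^{-1/2}\sum_{k=1}^nM_k$ converges in law to $\mathcal N(0,\E[M_1M_1^\top])$. The vector case follows from the scalar one by the Cram\'er--Wold device.
\end{itemize}

\subsection{Ergodic properties of the model}

The first part of the next lemma is a standard fact. The second part serves only to deduce Theorem \ref{DSTtheo} from Theorem \ref{NA}.

\begin{lem}\label{lemerg}\leavevmode
\begin{itemize}
\item[1)] If $(X_k)$ is ergodic, so is $(X_k,\varepsilon_k)$.
\item[2)] Under \eqref{mix}, $(X_k)$ is ergodic and $\E X_0^2<\infty$.
\end{itemize}
\end{lem}

\begin{proof}
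Let $I$ be a shift-invariant event of the sequence $(X_k,\varepsilon_k)$. Then $\mathbf 1_I$ is the same function of $(X_i,\varepsilon_i)_{i>k}$ for every $k$. By \eqref{model}, $\PP(I\mid\F_k)=h(X_k)$ for a function $h$ with values in $[0,1]$ that does not depend on $k$. The quantity $\E|\mathbf 1_I-h(X_k)|$ is constant by stationarity, and tends to $0$ by L\'evy's law. Hence
\begin{equation}\label{inv}
\mathbf 1_I=h(X_k)\quad\text{almost surely, for every }k\geq0 .
\end{equation}
Thus $I$ agrees almost surely with an invariant event of $(X_k)$, which proves 1).

Now assume \eqref{mix}, and discard the trivial case $X_1=0$. Then $\int_0^aQ^2$ and $G^{-1}(a)$ are positive monotone functions of $a>0$, and $\tau(k)\le2\E|X_0|$. So $\alpha(k)\to0$ or $\tau(k)\to0$. By \eqref{inv},
\[
\operatorname{Var}(\mathbf 1_I)=\operatorname{Cov}\big(h(X_0),h(X_k)\big)\quad\text{for every }k.
\]
In the first case, this is at most $\alpha(k)$. In the second, for any bounded Lipschitz function $\psi$ on $\R$, it is at most
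\[
\E|h(X_0)-\psi(X_0)|+\operatorname{Lip}(\psi)\,\tau(k),
\]
as one sees by replacing $h(X_k)$ with $\psi(X_k)$. Such functions $\psi$ are dense in $\mathbb L^1$ of the law of $X_0$. In both cases $\operatorname{Var}(\mathbf 1_I)=0$, which is ergodicity.

Finally, suppose that $\E X_1^2=\infty$. Then $\int_0^aQ^2=G^{-1}(a)=\infty$ for all $a>0$, so \eqref{mix} forces $\alpha(1)=0$ or $\tau(1)=0$. The law of $X_1$ therefore equals its conditional law given $X_0$. The latter is a translate of the law of $\xi_1$ and has finite variance, a contradiction.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

In this appendix, $\theta$ ranges over $\Theta$ when $j=0$ and over $\Theta^\circ$ when $j=1,2$. Statements involving second derivatives assume $(\mathbf{C_3})$. Put
\begin{align*}
R_{n,j}(\theta)&=\frac1n\sum_{k=1}^n\Big[Dq^{(j)}_\theta(Z_{k-1})-2Z_k\,Dp^{(j)}_\theta(Z_{k-1})\Big],\\
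R_j(\theta)&=\E\Big[q^{(j)}_\theta(X_0)-2f_{\theta^0}(X_0)\,p^{(j)}_\theta(X_0)\Big].
\end{align*}
The differences $S_n-R_{n,0}$ and $S-R_0$ do not depend on $\theta$, and
\begin{equation}\label{attheta}
R_{n,1}(\theta^0)=-\frac2n\sum_{k=1}^nY_k,\qquad R_2(\theta^0)=2J .
\end{equation}

To differentiate under the Fourier transform we use the following identity. Let $\varphi_\theta$ be a coordinate of $p^{(j)}_\theta$ or $q^{(j)}_\theta$ with $j\le1$, and let the open segment from $\theta$ to $\theta+\delta$ lie in $\Theta^\circ$. Then, for almost every $t$,
\begin{equation}\label{ftc}
\varphi^*_{\theta+\delta}(t)-\varphi^*_\theta(t)=\int_0^1\delta^\top\big(\varphi^{(1)}_{\theta+s\delta}\big)^*(t)\,ds .
\end{equation}
Indeed, both sides are integrable in $t$. By Fubini's theorem their inverse transforms are $\varphi_{\theta+\delta}(x)-\varphi_\theta(x)$ and $\int_0^1\delta^\top\varphi^{(1)}_{\theta+s\delta}(x)\,ds$, and these are equal.

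\begin{lem}\label{ulln}
Under the hypotheses of Theorem \ref{consist}, each $R_j$ is continuous, and $\sup_\theta|R_{n,j}(\theta)-R_j(\theta)|\to0$ in probability.
\end{lem}

\begin{proof}
There is an integrable function $g$ such that, for each $\theta$,
\[
|(p^{(j)}_\theta)^*|+|(q^{(j)}_\theta)^*|\le g\,|f_\varepsilon^*|\quad\text{almost everywhere.}
\]
This is a hypothesis, except when $j=0$ and $\Theta$ is convex. In that case it follows from $(\mathbf{C_1})$ at $\theta^0$, from $(\mathbf{C_2})$, and from \eqref{ftc} on the segment joining $\theta^0$ to $\theta$. By \eqref{bounded}, the functions $p^{(j)}_\theta$ and $q^{(j)}_\theta$ are then uniformly bounded, so $R_j$ is continuous by dominated convergence.

The variable $Z_k-f_{\theta^0}(X_{k-1})$ is centered and independent of $\F_{k-1}$, so \eqref{unbiased} gives $\E R_{n,j}(\theta)=R_j(\theta)$. Moreover,
\[
R_{n,j}(\theta)=\frac1{2\pi}\operatorname{Re}\int\frac{(q^{(j)}_\theta)^*(t)\,u_n(t)-2\,(p^{(j)}_\theta)^*(t)\,v_n(t)}{f_\varepsilon^*(-t)}\,dt,
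\]
where $u_n(t)=n^{-1}\sum_{k=1}^ne^{-itZ_{k-1}}$ and $v_n(t)=n^{-1}\sum_{k=1}^nZ_ke^{-itZ_{k-1}}$ do not involve $\theta$. Therefore
\[
\sup_\theta|R_{n,j}(\theta)-R_j(\theta)|\le\int g\,\big(|u_n-\E u_n|+|v_n-\E v_n|\big)\,dt .
\]
For each $t$, the expectation of the integrand is at most $2(1+\E|Z_1|)\,g(t)$. It tends to $0$ by Lemma \ref{lemerg} and the ergodic theorem. Dominated convergence ends the proof.
\end{proof}

\subsection{Proof of Theorem \ref{consist}}

Since $\widehat\theta$ minimizes $R_{n,0}$,
\[
0\le R_0(\widehat\theta)-R_0(\theta^0)\le2\sup_{\Theta}|R_{n,0}-R_0|\cvp0 .
\]
The function $R_0$ is continuous on the compact set $\Theta$ and has $\theta^0$ as its only minimizer. Hence $\widehat\theta\to\theta^0$ in probability. \qed

\subsection{Proof of Theorem \ref{NA}}

Fix an open ball in $\Theta^\circ$ centered at $\theta^0$. In this ball, \eqref{ftc} and Fubini's theorem give
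\[
R_{n,j}(\theta+\delta)-R_{n,j}(\theta)=\int_0^1R_{n,j+1}(\theta+s\delta)\,\delta\,ds,\qquad j=0,1,
\]
with a scalar product when $j=0$. As $R_{n,2}$ is bounded in $\theta$, the function $R_{n,1}$ is continuous, and so it is the gradient of $R_{n,0}$. With probability tending to one, $\widehat\theta$ lies in the ball. Then $R_{n,1}(\widehat\theta)=0$, which by \eqref{attheta} reads
\[
H_n\,\sqrt n\,(\widehat\theta-\theta^0)=\frac2{\sqrt n}\sum_{k=1}^nY_k,
\qquad H_n=\int_0^1R_{n,2}\big(\theta^0+s(\widehat\theta-\theta^0)\big)\,ds .
\]
By Slutsky's lemma, the theorem follows from two facts:
\begin{itemize}
\item[i)] $H_n\to2J$ in probability;
\item[ii)] $n^{-1/2}\sum_{k=1}^nY_k$ converges in law to $\mathcal N(0,\Gamma)$.
\end{itemize}

\medskip
\begin{center}\textit{\textbf{Proof of i)}}\end{center}

By Lemma \ref{ulln}, $R_{n,2}$ converges uniformly, in probability, to the continuous function $R_2$. Since $\widehat\theta\to\theta^0$ in probability, $H_n$ tends in probability to $R_2(\theta^0)=2J$.

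\medskip
\begin{center}\textit{\textbf{Proof of ii)}}\end{center}

By \eqref{model}, $Y_k=U_k+V_{k-1}$, where
\[
U_k=(\xi_k+\varepsilon_k)A(Z_{k-1}),\qquad V_k=f_{\theta^0}(X_k)A(Z_k)-B(Z_k).
\]
These variables are $\F_k$-measurable. They are square integrable, because $A$ and $B$ are bounded and $f_{\theta^0}(X_k)=X_{k+1}-\xi_{k+1}$.

Since $\xi_k+\varepsilon_k$ is centered and independent of $\F_{k-1}$, we have $\E[U_k\mid\F_{k-1}]=0$. Since $\varepsilon_k$ is independent of $\F_{k-1}\vee\sigma(X_k)$, identity \eqref{unbiased} gives
\[
\E[V_k\mid\F_{k-1},X_k]=f_{\theta^0}(X_k)\big(wf^{(1)}_{\theta^0}\big)(X_k)-\big(wf_{\theta^0}f^{(1)}_{\theta^0}\big)(X_k)=0 .
\]
Thus $M_k=U_k+V_k$ is a sequence of martingale differences. It is stationary and ergodic by Lemma \ref{lemerg}, since $M_k$ is a fixed function of $(X_{k-1},\varepsilon_{k-1},X_k,\varepsilon_k)$. As $V_n$ has the same law as $V_0$, the martingale central limit theorem yields
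\[
\frac1{\sqrt n}\sum_{k=1}^nY_k=\frac1{\sqrt n}\sum_{k=1}^nM_k+\frac{V_0-V_n}{\sqrt n}\cvl\mathcal N\big(0,\E[M_1M_1^\top]\big).
\]
Among the $U_k$ and $V_k$, any two variables with different indices are orthogonal. Hence
\begin{equation}\label{lags}
\begin{gathered}
\E[Y_1Y_1^\top]=\E[U_1U_1^\top]+\E[V_1V_1^\top],\qquad \E[Y_1Y_2^\top]=\E[U_1V_1^\top],\\
\E[Y_1Y_k^\top]=0\quad\text{for }k\ge3 .
\end{gathered}
\end{equation}
The first line shows that $\E[M_1M_1^\top]=\Gamma$. \qed

\subsection{Proof of Theorem \ref{DSTtheo}}

Theorem \ref{NA} applies, by part 2) of Lemma \ref{lemerg}. The $Y_k$ are centered, so \eqref{Sigma} and \eqref{lags} give $\Sigma=16\pi^2\Gamma$, that is, $\Sigma_1=J^{-1}\Gamma J^{-1}$. \qed

\end{document}
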